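\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\bH{{\mathbb H}}
\def\cH{{\mathscr H}}
\def\cK{{\mathscr K}}
\def\cM{{\mathscr M}}
\def\cO{{\mathscr O}}
\def\dR{{\mathrm{dR}}}
\def\Del{{\mathrm{Del}}}
\def\tr{{\mathrm{tr}}}
\def\dlog{d\log}
\def\ot{\otimes}
\def\ol#1{\overline{#1}}
\def\wt#1{\widetilde{#1}}

\begin{document}
\title[The explicit logarithmic formula]
{The explicit logarithmic formula of Asakura and Yabu
via the theorems of Stokes and Abel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asakura and Yabu evaluate special values of ${}_3F_2$ by means of a theorem
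which equates the integral of a rational $2$-form on a fibered surface with
the logarithm of an algebraic number. Their proof goes through the Beilinson
regulator. We give a short proof in which no regulator appears: the $2$-form
has a primitive with logarithmic poles and integer residues, and the
theorems of Stokes and Abel then give the formula.
\end{abstract}

\maketitle

\section{Introduction}
With $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$, consider the
hypergeometric series
\[
{}_3F_2\left({a_1,a_2,a_3\atop b_1,b_2};x\right)
=\sum_{n\geq0}\frac{(a_1)_n(a_2)_n(a_3)_n}{(b_1)_n(b_2)_n}\frac{x^n}{n!}.
\]
Asakura, Otsubo and Terasoma \cite{AOT} found an arithmetic condition on
$a,b,q\in\Q$ under which
\[
\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\,
{}_3F_2\left({a,b,q\atop a+b,q+1};1\right)\in\ol\Q+\ol\Q\log\ol\Q^\times .
\]
To determine the logarithms which occur, Asakura and Yabu proved the formula
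\begin{equation}\label{intro-eq}
\log\tr_C(j^*\xi)=\int_{\Gamma_\xi}(\omega_C|_U)_\Del
\quad\mbox{in }\C/\Z(1),\qquad \Z(1):=2\pi i\Z,
\end{equation}
which is the main theorem of their paper (\cite{AY} Theorem 3.4).
Here $C$ is a divisor on a fibered surface, $(\omega_C|_U)_\Del$ is a
distinguished rational $2$-form representing its class, $\xi$ is a motivic
cohomology class supported on fibers, and $\Gamma_\xi$ is a $2$-chain whose
boundary is the $1$-cycle of $\xi$. For hypergeometric fibrations the
integral is expressed by values of ${}_3F_2$.

\medskip

Our aim is a simpler proof of \eqref{intro-eq}. When the definition of the
$2$-form is written out in \v Cech cochains, it produces a rational $1$-form
$\theta$ with
\[
(\omega_C|_U)_\Del=-d\theta .
\]
After subtraction of a form pulled back from the base, the residue divisor
of $\theta$ is exactly $C$. Stokes' theorem turns the right side of
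\eqref{intro-eq} into an integral of a differential of the third kind on a
curve, and Abel's theorem evaluates that integral. The argument needs no
Deligne--Beilinson cohomology, no extensions of mixed Hodge structures and
no relative de Rham cohomology. It also dispenses with Asakura's lifting
theorem (\cite{As} Theorem 3.12), the main technical input of \cite{AY}.

\medskip

In \S\ref{review-sect} we define the terms of \eqref{intro-eq} and outline
the earlier proof. The new proof occupies \S\ref{proof-sect}, and the result
is Theorem \ref{main}. In \S\ref{ex-sect} we return to the case
$(a,b,q)=(\frac16,\frac56,\frac12)$. There $\theta$ can be written down, and
differentiating it gives a constant which was determined in \cite{AY} with
the help of a computer.

\medskip

The closest precedent is the work of Terasoma \cite{T}. For the
non-exceptional Hodge classes on Fermat surfaces, he uses the equations of
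algebraic cycles to write down primitives with constant residues, and then
applies Stokes' formula. The idea of evaluating these periods through such a
primitive is thus already in \cite{T}. What we add is that
$(\omega_C|_U)_\Del$ has one on an arbitrary fibration, with the right
behavior along the singular fibers, and that \eqref{intro-eq} follows from
this alone. Zariski's lemma is used for a related purpose in \cite{As}
Proposition 3.4. The remaining ingredients are classical. The passage from a
\v Cech coboundary to $\theta$ is Atiyah's construction of a connection
\cite{At}, applied to $\cO(C)$, and Lemma \ref{abel} is the usual trace
argument for Abel's theorem.

\section{Review of the Formula of \cite{AY}}\label{review-sect}
We work over $\C$. Varieties over $\ol\Q$ are included by base extension
along a fixed embedding $\ol\Q\hookrightarrow\C$.

\subsection{Fibrations of curves}\label{fib-sect}
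Let $f:X\to B$ be a surjective morphism from a smooth projective surface to
a smooth projective curve. Choose a nonempty finite set $T\subset B$ such
that $f$ is smooth over $S:=B\setminus T$, and put $U:=f^{-1}(S)$. Let
$\cH_e$ be Deligne's canonical extension of $H^1_\dR(U/S)$, for which the
residues of the Gauss--Manin connection $\nabla$ have eigenvalues in
$[0,1)$, and let $F^1\cH_e$ be its Hodge subbundle. We suppose given a
nonempty Zariski open set $B^\circ\subset B$ over which the induced
$\cO_B$-linear map
\[
\ol\nabla:F^1\cH_e\longrightarrow\Omega^1_B(\log T)\ot\cH_e/F^1\cH_e
\]
is bijective. It may contain points of $T$. Put $X^\circ:=f^{-1}(B^\circ)$.
Let $Z\subset X^\circ$ be a finite union of irreducible components of
fibers. Let $C=\sum n_kC_k$ be a divisor on $X$ with integer coefficients
such that
\begin{equation}\label{perp}
C\cdot F=0\quad\mbox{for every irreducible component $F$ of every fiber.}
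\end{equation}

\begin{exmp}\label{HG}
In \cite{AY} \S3.4, $f$ is the fibration $f_l:X_l\to\P^1$ obtained from a
hypergeometric fibration by the base change $t\mapsto t^l$ and a
desingularization, and $Z$ is the union of the totally degenerate semistable
fibers over $t^l=1$.
\end{exmp}

\subsection{Motivic cohomology}\label{mot-sect}
Let $Z_m$ be the components of $Z$ and $\nu_m:\wt Z_m\to X$ their
normalizations. An element $\xi\in H^3_{\cM,Z}(X,\Z(2))$ is a formal sum
\[
\xi=\sum_m(g_m,Z_m),\qquad g_m\in\C(Z_m)^\times,\qquad
\sum_m\nu_{m*}\mathrm{div}(g_m)=0 .
\]
Fix a finite set $\Sigma\subset Z$ which meets every $Z_m$ and contains the
singular points of $Z$ and the zeros and poles of the $g_m$.

Let $j_k:\wt C_k\to X$ be the normalization of $C_k$. The number
$\tr_C(j^*\xi)\in\C^\times$ is the product, with exponents $n_k$, of the
images of $j_k^*\xi$ under the transfer maps
$H^3_\cM(\wt C_k,\Z(2))\to H^1_\cM(\mathrm{Spec}\,\C,\Z(1))=\C^\times$.
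By the projection formula it is the transfer of $\xi\cup[C]$, so it depends
only on the linear equivalence class of $C$. If the support $|C|$ misses
$\Sigma$, then $j_k^*\xi$ consists of the values of the $g_m$ on the divisors
$j_k^*Z_m$, and the transfer multiplies these values together. As local
intersection numbers are symmetric, we have in that case
\begin{equation}\label{trace}
\tr_C(j^*\xi)=\prod_m g_m(\nu_m^*C),\qquad\mbox{where }
g\Bigl(\sum_p n_p\,p\Bigr):=\prod_p g(p)^{n_p}.
\end{equation}

Let $\ell\subset\P^1(\C)$ be a ray, oriented from $0$ to $\infty$, and put
\begin{equation}\label{cycle}
\gamma_\xi:=\sum_m\nu_{m*}\,g_m^{-1}(\ell),
\end{equation}
where constant functions contribute nothing. Its boundary is
$-\sum\nu_{m*}\mathrm{div}(g_m)=0$. Under the injection
$H_1(Z,\Z)\hookrightarrow H_1(Z,\Sigma;\Z)\cong H^1(Z\setminus\Sigma,\Z(1))$
its class corresponds to $(\dlog g_m)_m$. Hence this class does not depend
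on $\ell$, and it is the cycle class $c(\xi)$ of \cite{AY} (cf.\ \cite{As}
\S2.2). The sign of $c(\xi)$ is a convention, left as $\pm$ in \cite{AY}
\S3.4; we fix it by \eqref{cycle}.

\subsection{Deligne's canonical extension and the rational 2-form}
\label{del-sect}
Let $\pi:Y\to X$ be a sequence of blow-ups of points over $T$ such that the
reduced divisor $D:=Y\setminus U$ has simple normal crossings. We write $f$
also for $f\circ\pi$, and put $Y^\circ:=\pi^{-1}(X^\circ)$ and
\[
\cK:=[\Omega^1_Y(\log D)\overset{d}{\longrightarrow}\Omega^2_Y(\log D)]
\quad\mbox{(in degrees $1$ and $2$)}.
\]
The definition of the $2$-form rests on the following standard facts, here
as in \cite{As} \S3.2.
\begin{enumerate}
\item[\bf(a)] $F^1H^2_\dR(U)=\bH^2(Y,\cK)$ (\cite{D} 3.2.13).
\item[\bf(b)] The sheaves $R^qf_*\Omega^p_{Y/B}(\log D)$ are locally free.
One has $\cH_e=R^1f_*\Omega^\bullet_{Y/B}(\log D)$ and
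$F^1\cH_e=f_*\Omega^1_{Y/B}(\log D)$, and $\nabla$ is the connecting map for
the subcomplex $f^*\Omega^1_B(\log T)\ot\Omega^{\bullet-1}_{Y/B}(\log D)$ of
$\Omega^\bullet_Y(\log D)$ (\cite{S1} \S2, \cite{S2} (2.11)).
\end{enumerate}
The subcomplex in {\bf(b)} lies in $\cK$, with quotient
$\Omega^1_{Y/B}(\log D)$ in degree $1$. For affine $B^\circ$ this gives the
exact sequence
\begin{multline*}
H^0(B^\circ,F^1\cH_e)\overset{\nabla}{\longrightarrow}
H^0(B^\circ,\Omega^1_B(\log T)\ot\cH_e)\\
\longrightarrow\bH^2(Y^\circ,\cK)
\longrightarrow H^0(B^\circ,R^1f_*\Omega^1_{Y/B}(\log D)).
\end{multline*}
Let $\omega_C\in F^1H^2_\dR(X)$ be the cycle class of $C$, whose period over
a $2$-cycle $\sigma$ is $2\pi i\,(\sigma\cdot C)$. By {\bf(a)},
$\omega_C|_U$ gives a class in $\bH^2(Y^\circ,\cK)$. Its image in the last
term vanishes over $S\cap B^\circ$ by \eqref{perp}, hence everywhere by
local freeness. So the class lies in the cokernel of $\nabla$. Since
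$\ol\nabla$ is bijective, it has exactly one representative in
\[
H^0(B^\circ,\Omega^1_B(\log T)\ot F^1\cH_e)=H^0(Y^\circ,\Omega^2_Y(\log D)).
\]
This representative is, by definition, the form $(\omega_C|_U)_\Del$ of
\cite{AY} \S3.3. We abbreviate it to $\omega_\Del$. In short,
\begin{equation}\label{def}
\begin{gathered}
\omega_\Del\mbox{ is the unique element of }H^0(Y^\circ,\Omega^2_Y(\log D))\\
\mbox{having the same class as $\omega_C$ in }\bH^2(Y^\circ,\cK).
\end{gathered}
\end{equation}
By uniqueness, the rational form $\omega_\Del$ does not change when
$B^\circ$ is shrunk. In particular it is also defined when $B^\circ=B$.

\subsection{Sketch of the earlier proof}
In \cite{AY} the Beilinson regulator of $\xi$ is paired with $\omega_C$ in
two ways. Compatibility of the regulator with pull-back and transfer gives
the left side of \eqref{intro-eq}. For the right side, the regulator is
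identified with an extension of mixed Hodge structures inside $H_2(X,Z)$. To
compute this extension one must lift $\omega_C$ to
$F^1H^2_\dR(X^\circ,Z)$, and \cite{As} Theorem 3.12 shows that $\omega_\Del$
provides such a lifting. None of these steps is used below.

\section{Proof of the Explicit Log Formula}\label{proof-sect}
Let $A=\sum a_kA_k$ be a divisor with complex coefficients on a smooth
variety. We say that a rational $1$-form $\theta$ has {\it residue divisor}
$A$ if $\theta-\sum a_k\,\dlog z_k$ is regular near each point, where $z_k$
is a local equation of $A_k$. In this case $d\theta$ is regular.

\subsection{A primitive of the rational 2-form}
\begin{prop}\label{prim}
If $B^\circ$ is affine, there is a rational $1$-form $\theta$ on $X^\circ$
with residue divisor $C|_{X^\circ}$ such that $\omega_\Del=-d\theta$.
In particular $\omega_\Del$ is regular on $X^\circ$.
\end{prop}
\begin{proof}
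Cover $Y^\circ$ by affine open sets $V_a$ on which $\pi^*C$ is the divisor
of a rational function $h_a$. In the \v Cech complex of $\cK$, the class
$\omega_C$ is represented by the cocycle $(\dlog(h_a/h_b),0)$. By
\eqref{def} it differs from $(0,\omega_\Del)$ by a coboundary. That is, there
are $\theta_a\in H^0(V_a,\Omega^1_Y(\log D))$ with
\begin{equation}\label{cech}
\theta_b-\theta_a=\dlog(h_a/h_b),\qquad d\theta_a=-\omega_\Del .
\end{equation}
The forms $\theta_a+\dlog h_a$ therefore glue to a rational form $\theta'$
with $d\theta'=-\omega_\Del$.

Let $D_k$ run over the components of $D\cap Y^\circ$. Since
$\theta_b-\theta_a$ is regular, the residues of the $\theta_a$ along $D_k$
glue to a regular function on the projective curve $D_k$, which is a
constant $r_k$. Thus $\theta'$ has residue divisor $\pi^*C+E$ on $Y^\circ$,
where $E:=\sum r_kD_k$. It remains to remove $E$.

The class of a residue divisor in $H^1(Y^\circ,\Omega^1_Y)$ is zero, because
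its $\dlog$ cocycle is the coboundary of the regular parts of the form.
Pulling back to $H^1(D_k,\Omega^1_{D_k})\cong\C$ gives
$(\pi^*C+E)\cdot D_k=0$. Also $\pi^*C\cdot D_k=C\cdot\pi_*D_k=0$ by
\eqref{perp}. Hence $E\cdot D_k=0$ for all $k$. Zariski's lemma (\cite{BHPV}
III (8.2)) says that the kernel of the intersection form on the components
of a connected fiber is spanned by the fiber itself. So $E=f'^*A$ for a
divisor $A$ with complex coefficients on $B'$, where $f':Y^\circ\to B'$ is
the Stein factorization of $Y^\circ\to B^\circ$ (thus $B'=B^\circ$ if the
fibers are connected). As $B'$ is an affine curve, it carries a rational
$1$-form $\beta$ with residue divisor $A$, and $d\beta=0$. Then
$\theta:=\theta'-f'^*\beta$ has residue divisor $\pi^*C$ on $Y^\circ$, and
$d\theta=-\omega_\Del$.

Finally, if $h$ is a local equation of $C$ on $X^\circ$, then
$\theta-\dlog h$ is regular away from the finitely many blown-up points, and
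hence at these points too.
\end{proof}

\subsection{The theorems of Stokes and Abel}
Congruences are taken modulo $\Z(1)$, and chains are piecewise smooth with
integer coefficients.

\begin{lem}\label{stokes}
Let $\theta$ have residue divisor $C$ on $X^\circ$, and let $\Gamma$ be a
$2$-chain in $X^\circ$ whose boundary misses $|C|$. Then
$\int_\Gamma d\theta\equiv\int_{\partial\Gamma}\theta$.
\end{lem}
\begin{proof}
Subdivide $\Gamma$ so that each simplex lies in an open set on which $C$ has
an equation. Since $|C|$ has real codimension $2$, a small deformation fixing
$\partial\Gamma$ moves all edges off $|C|$. This does not change the integral
of the closed regular form $d\theta$. On a simplex $\sigma$ write
$\theta=\alpha+\dlog h$ with $\alpha$ regular and $h$ an equation of $C$.
Then $\int_{\partial\sigma}\alpha=\int_\sigma d\theta$ and
$\int_{\partial\sigma}\dlog h\in\Z(1)$. Now sum over $\sigma$.
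\end{proof}

\begin{lem}\label{abel}
On a smooth projective curve, let $\eta$ be a rational $1$-form whose
residue divisor $A=\sum n_p\,p$ has integer coefficients and degree $0$.
Let $g$ be a nonconstant rational function such that $g(|A|)$ misses the
closed ray $\ell$. Then $\int_{g^{-1}(\ell)}\eta\equiv-\log g(A)$.
\end{lem}
\begin{proof}
The integral equals $\int_\ell g_*\eta$, where $g_*\eta$ is the sum of
$\eta$ over the sheets of $g$. In local coordinates in which $g$ is
$z=w^e$, the form $g_*(w^k\,dw/w)$ is $z^{k/e}\,dz/z$ if $e\mid k$ and is
zero otherwise. So $g_*\eta$ has residue divisor $g_*A$. This is the divisor
of $\phi(z):=\prod_p(z-g(p))^{n_p}$, and $\P^1$ has no nonzero regular
$1$-form, whence $g_*\eta=\dlog\phi$. The lemma follows, because
$\sum n_p=0$ gives $\phi(\infty)=1$ and $\phi(0)=g(A)$.
\end{proof}

\subsection{The explicit log formula}
\begin{thm}[\cite{AY} Theorem 3.4]\label{main}
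Let $f$, $B^\circ$, $Z$ and $C$ be as in \S\ref{fib-sect}; if $B^\circ=B$,
suppose that $f$ has a section. Let $\xi\in H^3_{\cM,Z}(X,\Z(2))$, and let
$\Gamma_\xi\in H_2(X^\circ,Z;\Z)$ be any class with boundary $\gamma_\xi$.
Then
\[
\log\tr_C(j^*\xi)=\int_{\Gamma_\xi}(\omega_C|_U)_\Del
\quad\mbox{in }\C/\Z(1).
\]
\end{thm}
\begin{proof}
By Proposition \ref{prim}, applied over the affine open subsets of
$B^\circ$, the form $\omega_\Del$ is regular on $X^\circ$. A regular $2$-form
on a surface is closed and restricts to zero on curves, so the integral is
well defined.

Suppose $B^\circ\neq B$, so that $B^\circ$ is affine. Both sides depend only
on the linear equivalence class of $C$. We may thus assume that $|C|$ misses
the finite set $\Sigma$. Then $|C|\cap Z$ is finite, and we choose $\ell$ to
avoid the values of the $g_m$ on this set. Represent $\Gamma_\xi$ by a chain
whose boundary is the cycle \eqref{cycle}, and take $\theta$ as in
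Proposition \ref{prim}. The form $\nu_m^*\theta$ has residue divisor
$\nu_m^*C$, which has degree $0$ by \eqref{perp}. In particular
$g_m(\nu_m^*C)=1$ when $g_m$ is constant. Lemma \ref{stokes}, Lemma
\ref{abel} and \eqref{trace} now give, in this order,
\[
\int_{\Gamma_\xi}\omega_\Del
\equiv-\sum_m\int_{g_m^{-1}(\ell)}\nu_m^*\theta
\equiv\sum_m\log g_m(\nu_m^*C)
\equiv\log\tr_C(j^*\xi).
\]

If $B^\circ=B$, take a smooth fiber $F$ disjoint from $Z$; it is connected
because $f$ has a section. Adding a multiple of the section to $\Gamma_\xi$
changes neither the boundary nor the integral, so we may assume
$\Gamma_\xi\cdot F=0$. Then $\Gamma_\xi$ maps to zero in
$H_2(X,X\setminus F;\Z)\cong\Z$ and so comes from
$H_2(X\setminus F,Z;\Z)$. We are back in the first case.
\end{proof}

For the fibrations of Example \ref{HG} this is the theorem of Asakura and
Yabu. The proviso for $B^\circ=B$ is no additional restriction, since a
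section is assumed in \cite{AY} \S2.3 and throughout \cite{As}, on which
their proof depends.

\begin{rem}\label{unique}
Conversely, let $\theta$ be any rational $1$-form with residue divisor $C$
over some nonempty affine open subset of $S\cap B^\circ$. Then
$\omega_\Del=-d\theta$. Indeed, the forms $\theta_a:=\theta-\dlog h_a$
satisfy \eqref{cech} with $-d\theta$ in place of $\omega_\Del$, and the
uniqueness in \eqref{def} applies. So $\omega_\Del$ can be computed exactly
by one differentiation.
\end{rem}

\section{An Example of the Explicit Log Formula}\label{ex-sect}
We illustrate the method on the identity (\cite{AY} (4.1))
\begin{equation}\label{ex-eq}
{}_3F_2\left({\frac16,\frac56,\frac12\atop1,\frac32};1\right)
=\frac{3\sqrt3}{2\pi}\log(2+\sqrt3).
\end{equation}
The geometric data are those of \cite{AY} \S4. The surface $X\to\P^1$ is the
minimal elliptic surface
\[
y^2=2x^3-3x^2+t^2,
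\]
with $T=\{0,\pm1,\infty\}$ and $B^\circ=\P^1\setminus\{\infty\}$. The divisor
$C$ is the sum of $3(C_1-C_2)$ and a divisor supported over $t=\infty$, where
$C_1$ and $C_2$ are the sections $(x,y)=(0,t)$ and $(0,-t)$. The curve $Z$ is
the nodal fiber over $t=1$. It is parametrized by $s=y/(x-1)$, with
$x=(s^2-1)/2$, and $\xi=(g,Z)$ with $g=(s-\sqrt3)/(s+\sqrt3)$.

\medskip

\noindent{\bf Step 1} (The logarithm).
The sections $C_1$ and $C_2$ meet $Z$ at $s=-1$ and $s=1$. By \eqref{trace},
\[
\tr_C(j^*\xi)=\bigl(g(-1)/g(1)\bigr)^3=(2+\sqrt3)^6 .
\]

\medskip

\noindent{\bf Step 2} (The $2$-form).
Using $y\,dy=3x(x-1)\,dx+t\,dt$, put
\[
\theta:=\frac{y\,dt-t\,dy}{x^2}
=\frac{3t(1-x)}{y}\,\frac{dx}{x}+\frac{2x-3}{y}\,dt .
\]
The first expression shows that $\theta$ is regular on
$U\setminus(C_1\cup C_2)$. This includes the zero section, along which $x$
and $y$ have poles of orders $2$ and $3$. The second expression shows that
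$\theta$ has residue divisor $3(C_1-C_2)$ on $U$. By Remark \ref{unique},
\[
\omega_\Del=-d\theta
=\frac{6(x-1)-2(2x-3)}{xy}\,dt\wedge dx=2\,dt\wedge\frac{dx}{y}.
\]
The coefficient $2$ is the constant $\alpha$ of \cite{AY} \S4, found there up
to sign from an integrality argument and a numerical evaluation.

\medskip

\noindent{\bf Step 3} (The integral).
For $0<t\leq1$ let $\gamma_t$ be the bounded real oval of $f^{-1}(t)$,
oriented so that $dx/y$ is positive. On $Z$ one has $dx/y=2\,ds/(s^2-3)$. So
$\gamma_1$ runs from $s=\sqrt3$ to $s=-\sqrt3$, and it is $\gamma_\xi$ for
$\ell$ the negative real axis. As $t\to0$ the ovals tend to a circle on the
exceptional curve $\P^1$ over $x=y=t=0$. The ovals, together with a disc in
this curve, form a chain $\Gamma_\xi$ with boundary $\gamma_1$. The disc
contributes nothing to the integral.

For $0<t<1$ the oval is homologous to a lift of the circle $|x|=1$, on which
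$|x^2(3-2x)|\geq1>t^2$. Expanding in $t^2$ and taking residues at $x=0$, we
get
\begin{align*}
\int_{\gamma_t}\frac{dx}{y}
&=\frac1i\sum_{n\geq0}\frac{(\frac12)_n}{n!}\,t^{2n}
\oint_{|x|=1}\frac{dx}{x^{2n+1}(3-2x)^{n+1/2}}\\
&=\frac{2\pi}{\sqrt3}\sum_{n\geq0}\frac{(\frac12)_{3n}}{n!\,(2n)!}
\Bigl(\frac{4t^2}{27}\Bigr)^n
=\frac{2\pi}{\sqrt3}\sum_{n\geq0}
\frac{(\frac16)_n(\frac56)_n}{(n!)^2}\,t^{2n}.
\end{align*}
Since $\int_0^1t^{2n}dt=(\frac12)_n/(\frac32)_n$, Theorem \ref{main} reads
\[
6\log(2+\sqrt3)\equiv2\int_0^1dt\int_{\gamma_t}\frac{dx}{y}
=\frac{4\pi}{\sqrt3}\,
{}_3F_2\left({\frac16,\frac56,\frac12\atop1,\frac32};1\right).
\]
Both sides are real, so they are equal. This proves \eqref{ex-eq}.

\end{document}
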